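\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1.} #2\smallskip}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} #2\smallskip}
\DeclareMathOperator{\ch}{ch}
\newcommand{\olch}{\ch^{\rm OL}}

\begin{document}

\title[On-line chromatic-choosability of random graphs]{Random graphs are asymptotically on-line chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The on-line choice number of a graph is the list size needed when the lists are revealed one colour at a time and each colour must be used at once. Frieze, Mitsche, P\'erez-Gim\'enez and Pra{\l}at showed that it is asymptotic to the chromatic number for the random graph $G(n,p)$ when $p$ is somewhat larger than $n^{-1/3}$ and bounded away from $1$. We prove this whenever $d=np\to\infty$. This is the on-line version of a conjecture of Alon, Krivelevich and Sudakov, and it answers a question of Wang and Zeng, who recently proved the off-line version. Our relative error is $O((\ln\ln d/\ln d)^{3/2})$. Consequently, both the choice number and the on-line choice number of almost every graph on $n$ vertices equal $n/(2\log_2n-2\log_2\log_2n-2+o(1))$. The proof rests on two theorems of Ohba type, which turn a proper colouring into an on-line strategy when every large set of vertices contains an independent set almost as large as the colour classes.
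\end{abstract}

\maketitle

\section{Introduction}

\noindent Suppose that each vertex of a graph $G$ is given a list of colours. The graph is \emph{$k$-choosable} if it has a proper colouring from the lists whenever all of them have size $k$. The least such $k$ is the \emph{choice number} $\ch(G)$, introduced by Vizing \cite{Vizing} and by Erd\H{o}s, Rubin and Taylor \cite{ERT}. Schauz \cite{Schauz} and Zhu \cite{Zhu} studied the following game, in which the lists are not known in advance.

\begin{definition}
Every vertex of a finite graph $G$ starts uncoloured and holds $k$ tokens. In each step the Lister presents a non-empty set $U$ of uncoloured vertices, the Painter colours an independent subset of $U$ with a new colour, and every other vertex of $U$ loses a token. The Lister wins as soon as an uncoloured vertex has no tokens. The Painter wins if all vertices get coloured.
\end{definition}

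The \emph{on-line choice number} $\olch(G)$, also called the paint number, is the least $k$ for which the Painter has a winning strategy. We always have $\chi(G)\le\ch(G)\le\olch(G)$, and both differences can be arbitrarily large \cite{ERT,DGK}. A graph is \emph{chromatic-choosable} if $\ch(G)=\chi(G)$ and \emph{on-line chromatic-choosable} if $\olch(G)=\chi(G)$.

One source of such graphs is a bound on the order. Noel, Reed and Wu \cite{NRW} proved Ohba's conjecture that graphs with at most $2\chi(G)+1$ vertices are chromatic-choosable. Huang, Wong and Zhu \cite{HWZ} proposed an on-line version for graphs with at most $2\chi(G)$ vertices. It was proved for independence number $2$ in \cite{HWZ,KKLZ}, and for independence number $3$ by Kozik, Micek and Zhu \cite{KMZ}. The latter paper identifies the main obstacle in the on-line setting: the off-line proofs match vertices to colours by Hall's theorem, which requires all lists to be known.

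A much larger family is known to be chromatic-choosable in the asymptotic sense. Let $G(n,p)$ be the binomial random graph, and write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. Kahn (see \cite{Alon}) proved that whp $\ch(G(n,1/2))=(1+o(1))\chi(G(n,1/2))$. Alon, Krivelevich and Sudakov \cite{AKS} conjectured the same for every $p$ with $np\to\infty$. Krivelevich and Vu \cite{KV} came within a factor $2+o(1)$ for $p\le0.9$, and the conjecture has recently been proved by Wang and Zeng \cite{WZ}. For the on-line choice number, Frieze, Mitsche, P\'erez-Gim\'enez and Pra{\l}at \cite{FMPP} obtained the asymptotic equality when
\[
n^{-1/3}(\ln n)^2(\ln\ln n)^{1/3}\ll p\le1-\Omega(1).
\]
Wang and Zeng ask whether it holds whenever $np\to\infty$. They also raise the problem of estimating $\ch-\chi$. Our main result answers the question and gives such an estimate.

\begin{theorem}\label{thm:main}
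There is an absolute constant $c$ with the following property. If $p=p(n)\in(0,1)$ and $d=np\to\infty$, then whp the graph $G=G(n,p)$ satisfies
\[
\chi(G)\le\ch(G)\le\olch(G)\le\Bigl(1+c\Bigl(\frac{\ln\ln d}{\ln d}\Bigr)^{3/2}\Bigr)\chi(G).
\]
\end{theorem}

Call a graph \emph{$(t,r)$-rich}, for positive integers $t$ and $r$, if every set of $t$ vertices contains an independent set of size $r$. Kahn's method, used also in \cite{KV,FMPP,WZ}, colours $r$ vertices of such a graph at a time and needs lists of size about $n/r$. In $G(n,p)$ the classes of an optimal colouring have more than $r$ vertices. When $p$ is bounded away from $1$, this costs a relative error of order $\ln\ln d/\ln d$. When $p$ is very close to $1$, it can cost a constant factor.

Our Painter works from an optimal colouring instead. Suppose that a $(t,r)$-rich graph has a proper colouring with $k$ classes. Up to error terms that are small when $t$ is small, we prove that $k$ tokens suffice if the classes have size at most $r+1$ (Theorem \ref{thm:one}), and that $(1+O(\epsilon^{3/2}))k$ tokens suffice if they have size at most $(1+\epsilon)r$ (Theorem \ref{thm:eps}). These are statements of Ohba type: every graph is $(1,1)$-rich, so for $r=1$ the first hypothesis describes the subgraphs of the complete $k$-partite graph with parts of size $2$. In both proofs a queue takes the place of Hall's theorem. It extends the orderings of parts used in \cite{KKLZ,KMZ}.

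The relative error in Theorem \ref{thm:main} is $o(1/\ln d)$. This is small enough to carry Heckel's formula \cite{Heckel} for the chromatic number of dense random graphs over to both list parameters (Corollary \ref{cor:dense}). As far as we know, this is new even for the choice number.

We do not decide whether $\ch(G(n,p))=\chi(G(n,p))$ whp, a possibility suggested in \cite{AKS}. Nor do we know the order of $\olch(G(n,1/2))-\ch(G(n,1/2))$. It would be interesting to find out whether this difference tends to infinity.

\section{A relaxed game}

\noindent Richness gives an independent set among the $t$ most urgent vertices, but it does not say which vertices this set contains. The same vertex may therefore be passed over many times. This section shows that only the total number of such events matters.

\begin{definition}
The relaxed game $\Gamma(G;K,u,N)$ is played as the ordinary game with $K$ tokens per vertex, with two changes. The Lister must present at least $u$ vertices in each step. The Painter may \emph{excuse} a presented vertex, which then keeps its token, but he may do so at most $N$ times in the whole game. The Lister wins as soon as an uncoloured vertex has no tokens. Otherwise the Painter wins when fewer than $u$ vertices remain uncoloured.
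\end{definition}

For $x\ge1$, let $D(x)=D_G(x)$ be one plus the largest average degree of a subgraph of $G$ with at most $x$ vertices. Clearly $D(x)\le x$. The closure operation in the next proof is a standard device in the colouring of sparse random graphs, going back to {\L}uczak \cite{Luczak2}. Here it is applied repeatedly during the game.

\begin{lemma}\label{lem:relax}
Let $G$ have $n$ vertices. If the Painter wins $\Gamma(G;K,u,N)$, then for every positive integer $s$,
\[
\olch(G)\le K+\Bigl\lceil\frac{N+nD(u)}{s}\Bigr\rceil+2D(2s).
\]
\end{lemma}

\begin{proof}
Put $a=\lceil(N+nD(u))/s\rceil$ and $D=D(2s)$. While playing the ordinary game, the Painter runs an imaginary relaxed game, in which he follows his winning strategy. He also puts marks on vertices and keeps a linearly ordered set $B$ of vertices, initially empty.

When the Lister presents $U$, the Painter scans $U\cap B$ in order and greedily builds a maximal independent subset $I$. Let $U'$ consist of the vertices of $U\setminus B$ that have no neighbour in $I$. If $|U'|\ge u$, he presents $U'$ in the imaginary game, lets $I'$ be the answer, and marks each excused vertex. If $|U'|<u$, he lets $I'$ be a largest independent subset of $U'$, marks each vertex of $U'\setminus I'$, and leaves the imaginary game untouched. In both cases he colours the independent set $I\cup I'$. The imaginary moves are legal, because every vertex coloured in the imaginary game is also coloured in the real one.

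After the step he adds to $B$ all vertices that have $a$ marks. Then, as long as some vertex outside $B$ has at least $D$ neighbours in $B$, he adds such a vertex too.

We show that $|B|\le2s$ at all times. When $|U'|<u$, Tur\'an's theorem gives $|U'|\le D(u)|I'|$. So at most $N+nD(u)\le as$ marks are ever made, and the first rule adds at most $s$ vertices. Suppose that the second rule adds its $s$-th vertex. At that moment $B$ has at most $2s$ vertices and spans at least $sD$ edges. Its average degree is then at least $D$, contrary to the definition of $D$.

It follows that every subgraph of $G[B]$ has a vertex of degree less than $D$. Hence the vertices added after one step can be ordered so that each has fewer than $D$ earlier neighbours among them. The Painter appends them to $B$ in this order.

Call a neighbour $v'\in B$ of $v$ a \emph{superior} of $v$ if $v\notin B$ or $v'$ precedes $v$. A superior of $v$ remains one for the rest of the game. At the start of every step, each vertex outside $B$ has fewer than $D$ neighbours in $B$. So no vertex ever has $2D$ or more superiors.

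Consider the steps in which a vertex $v$ is presented but not coloured. If $v\notin U'$, then a superior of $v$ is coloured, and this happens fewer than $2D$ times. If $v\in U'$, then $v$ is marked, which happens at most $a$ times, or it loses an imaginary token, which happens at most $K-1$ times. Thus $K+a+\lfloor2D\rfloor$ tokens suffice.
\end{proof}

From now on $G$ is $(t,r)$-rich, and $f(v)$ denotes the current number of tokens of $v$ in the relaxed game. A \emph{queue} is a finite sequence of \emph{slots}, each of which is empty or holds one uncoloured vertex. Positions are counted from $1$, and deleting a slot moves all later slots forward. A vertex $v$ in position $j$ is \emph{safe} if $rf(v)\ge j$. In particular, a safe vertex has a token.

Suppose that all vertices in the queue are safe and that at least $t$ of them are presented. To \emph{serve the queue}, the Painter takes the first $t$ presented vertices in the queue, colours an independent set of $r$ of them, deletes their slots, and excuses the other $t-r$. Every later presented vertex loses a token and moves forward by $r$ positions. So all vertices in the queue stay safe.

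\section{Colour classes of size $r+1$}

\noindent A class of size $r+1$ takes one step if it is presented whole, and $1+1/r$ steps if its vertices go through the queue. To prevent the first outcome, the Lister must keep leaving out a vertex of the class. The tokens saved in this way pay for the extra slot.

\begin{theorem}\label{thm:one}
Let $G$ be a $(t,r)$-rich graph on $n$ vertices. If $G$ has a proper colouring with $k$ classes, each of size at most $r+1$, then
\[
\olch(G)\le k+17\sqrt{rtn}.
\]
\end{theorem}

\begin{proof}
We show that the Painter wins $\Gamma(G;k+1,(r+1)t,2tn)$. Let $P_1,\dots,P_k$ be the classes. The queue starts with $rk+k$ slots. The class $P_i$ owns a \emph{block} of $r$ slots, in positions $(i-1)r+1,\dots,ir$, and a \emph{spare slot}, in position $rk+k+1-i$. If $|P_i|\le r$, its vertices are put into its block at once, where they are safe. The other classes are \emph{intact}. Their vertices stay outside the queue, and their slots are reserved.

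For an intact class $P$, let $x$ be the current position of the last slot of its block, and let $y$ be that of its spare slot. The Painter keeps all vertices in the queue safe. For every intact class he also maintains
\begin{align}
r\sum_{v\in P}f(v)&\ge x+ry,\label{eq:sum}\\
rf(v)&\ge x\qquad\text{for all }v\in P.\label{eq:min}
\end{align}
Both hold at the start, since then $x\le rk$ and $x+ry=r(rk+k+1)$. Deleting slots does not harm any of these conditions.

Before each step, the Painter dissolves every intact class that has a vertex $v$ with $rf(v)\ge y$. This vertex takes the spare slot, and the other $r$ vertices take the block. They are all safe, by \eqref{eq:min}. In each class that remains intact, every vertex has $rf(v)\le y-1$. So \eqref{eq:sum} gives
\[
rf(v)\ge x+ry-r(y-1)=x+r\qquad\text{for all }v\in P.
\]
Hence \eqref{eq:min} will hold after the step, whatever the Painter does.

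Let $U$ be the presented set. It produces the following \emph{requests}. A presented vertex in the queue requests its own position. An intact class contained in $U$ requests position $x$. An intact class that meets $U$ without being contained in it requests position $y$, and one of its presented vertices is chosen to represent it. Since $|U|\ge(r+1)t$, there are at least $t$ requests, all at distinct positions. Call the first $t$ of them \emph{early} and the others \emph{late}. The Painter excuses all presented vertices that belong to early requests and are not coloured in this step.

\case{1}{Some early request comes from an intact class contained in $U$.}

The Painter colours this class and deletes its slots.

\case{2}{There is no such early request.}

The early requests correspond to $t$ distinct vertices, each of which is in the queue or represents a class. The Painter colours an independent set of $r$ of them and deletes the $r$ requested slots. If a representative is coloured, its class is dissolved and the other $r$ vertices take the block. They are safe, by \eqref{eq:min}.

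\smallskip

In both cases at least $r$ slots are deleted in front of every late request, and only vertices of late requests lose tokens. So the vertices in the queue stay safe. If a late request comes from a class contained in $U$, the left side of \eqref{eq:sum} drops by $r(r+1)$, while $x$ and $y$ each drop by at least $r$. If it comes from any other intact class, the left side drops by at most $r^2$, while $y$ drops by at least $r$. Thus \eqref{eq:sum} is preserved, and no uncoloured vertex runs out of tokens.

There are at most $n/r$ steps, with at most $(r+1)t\le2rt$ excuses in each. So the Painter wins the relaxed game. Apply Lemma \ref{lem:relax} with $s=\lceil\sqrt{rtn}\,\rceil$. As $N+nD(u)\le2tn+(r+1)tn\le4s^2$ and $D(2s)\le2s$, we get
\[
\olch(G)\le k+1+8s\le k+17\sqrt{rtn}.\qedhere
\]
\end{proof}

\section{Colour classes of size $(1+\epsilon)r$}

\noindent Serving the queue alone would now require about $(1+\epsilon)k$ tokens. We do better by choosing a random class in each step, colouring its presented vertices, and sending the others to the queue. The vertices sent to the queue have saved tokens, and their savings are spread out almost enough to make them safe. A small reservoir of classes, coloured by richness, provides the missing room.

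\begin{theorem}\label{thm:eps}
Let $0<\epsilon\le1/100$ and $k\ge\epsilon^{-8}$. Let $G$ be a $(t,r)$-rich graph on $n$ vertices. If $G$ has a proper colouring with $k$ classes, each of size at most $(1+\epsilon)r$, then for every positive integer $s$,
\[
\olch(G)\le(1+32\epsilon^{3/2})k+\frac{9tk+nD(3t)}{s}+2D(2s).
\]
\end{theorem}

\begin{proof}
Put $q=\lceil\sqrt\epsilon\,k\rceil$, $w=\lceil\epsilon^{3/2}k\rceil$ and $h=\lceil k/w\rceil$. As $31w+1\le32\epsilon^{3/2}k$, by Lemma \ref{lem:relax} it suffices to show that the Painter wins $\Gamma(G;k+31w,3t,9tk)$. This is a finite game of perfect information. So it is enough to fix a deterministic strategy of the Lister and to give a random strategy of the Painter that beats it with positive probability.

\medskip
\noindent\emph{The set-up.}
The Painter merges $q$ of the classes into a \emph{reservoir} $Q$. The other classes form a set $C$. A vertex leaves $Q$ or $C$ when it is coloured or sent to the queue.

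An urn contains $k$ tickets: one for each class in $C$, and $q$ blank ones. At any moment, let $\mu$ and $\beta$ be the numbers of class tickets and blank tickets in the urn, and let $R=\mu+\beta$. A \emph{draw} removes a uniformly random ticket from the urn.

All slots of the queue are initially empty. The queue consists of a \emph{head} of $rk$ slots, then a \emph{buffer} of $30rw$ slots, and then \emph{compartments} $1,\dots,h$ of $rw$ slots each. With every draw, $r$ slots of the head are deleted.

\medskip
\noindent\emph{The first stage.}
This stage lasts as long as
\begin{equation}\label{eq:stage}
|C|>r(\mu+w).
\end{equation}
Since $|C|\le(1+\epsilon)r\mu$, before every draw we have
\begin{equation}\label{eq:R}
R\ge\mu>w/\epsilon\ge\sqrt\epsilon\,k.
\end{equation}
Let $U$ be the presented set. There are three cases.

\case{1}{$|U\cap Q|\ge t$.}

The Painter draws. If he gets the ticket of a class $P$, he colours $U\cap P$ and sends the other uncoloured vertices of $P$ to the queue. If he gets a blank, he colours an independent set of $r$ vertices of $U\cap Q$.

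\case{2}{$|U\cap Q|<t$ and $|U\cap C|\ge t$.}

The Painter excuses the vertices of $U\cap Q$ and draws. A class ticket is treated as in Case 1. If he gets a blank, he colours an independent set of $r$ vertices of $U\cap C$ and sends $\min\{r,|Q|\}$ vertices of $Q$ to the queue.

\case{3}{$|U\cap Q|<t$ and $|U\cap C|<t$.}

As $|U|\ge3t$, at least $t$ vertices in the queue are presented. The Painter excuses the vertices of $U\cap(Q\cup C)$ and serves the queue. There is no draw.

\smallskip

We now say where the vertices sent to the queue are placed. The \emph{level} of a vertex of $C$ is the number of steps with a draw in which it was not presented. The level of a vertex of $Q$ is the number $\lambda$ of steps in which Case 2 applied. Both counts include the current step. A vertex of $C\cup Q$ loses tokens only in steps with a draw, and not in those counted by its level $g$. So after each step, including the one in which it is sent to the queue, it satisfies
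\begin{equation}\label{eq:level}
f(v)\ge R+31w+g.
\end{equation}
A vertex sent to the queue has $1\le g\le k$. Thus $g$ lies in one of the sets
\[
J_i=\{(i-1)w+1,\dots,iw\},\qquad1\le i\le h.
\]
The vertex takes an empty slot of compartment $i$ if there is one, and otherwise an empty slot of the buffer. If neither exists, the Painter resigns.

The head has $rR$ slots, so the position taken is at most $r(R+30w+iw)$. The vertex is therefore safe, by \eqref{eq:level}. It stays safe, because in each later step of this stage either $r$ slots of the head are deleted or the queue is served.

\medskip
\noindent\emph{The load on the buffer.}
The random processes below are indexed by the draws, and they are kept constant after the last draw. There are at most $k$ draws. The set presented before a draw is determined by the earlier draws. We use repeatedly that removing a uniformly random entry from a list of at least two numbers preserves their average in expectation.

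\claim{1}{With probability at least $3/4-16/(\epsilon^2k)$, we have $\lambda\le8\sqrt\epsilon\,k$ throughout the first stage.}

We may assume that \eqref{eq:stage} holds at the start. Give the ticket of a class $P$ the value $|P\cap C|-r$, and give each blank the value $r\lambda/k$. The average value in the urn is
\[
Y=\frac{|C|-r\mu}{R}+\frac{\beta}{R}\cdot\frac{r\lambda}{k}.
\]
A step decreases $|C|-r\mu$ by at most $r$. By \eqref{eq:stage}, this quantity is therefore non-negative even after the last draw.

In Case 1 the expected change of $Y$ is zero. In Case 2 the increase of $\lambda$ adds $\beta r/(Rk)$ to $Y$, and the removal of a ticket has no expected effect. Moreover, with probability $\beta/R$ a blank is drawn, and then colouring $r$ vertices of $C$ subtracts $r/(R-1)\ge r/k$. So $Y$ is a non-negative supermartingale. It starts at no more than $\epsilon r$, so by the maximal inequality it stays below $4\epsilon r$ with probability at least $3/4$.

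The ratio $\beta/R$ is a martingale that starts at $q/k\ge\sqrt\epsilon$. By \eqref{eq:R}, its increments are at most $1/(R-1)\le2/(\sqrt\epsilon\,k)$ in absolute value. By Kolmogorov's inequality, it ever falls below $\sqrt\epsilon/2$ with probability at most $16/(\epsilon^2k)$. Finally, $Y\le4\epsilon r$ and $\beta/R\ge\sqrt\epsilon/2$ imply $\lambda\le8\sqrt\epsilon\,k$. This proves Claim 1.

\claim{2}{Fix $i$ and put $\kappa=q/k$. With probability at least $1-32/(\epsilon^5k)$, at most $(1-\kappa+2\epsilon)rw$ vertices of $C$ and at most $(\kappa+\epsilon)rw$ vertices of $Q$ are sent to the queue with a level in $J_i$.}

Suppose that each ticket has an account, with initial balance in $[0,2rw]$. Just before each draw, an amount in $[0,2r]$ is withdrawn from each ticket in the urn. These amounts are determined by the earlier draws, and no account is overdrawn. We collect only the amount just withdrawn from the ticket that is then drawn.

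Let $M$ be the total collected so far plus the average balance in the urn. The expected amount collected in a draw is the average withdrawal, so $M$ is a martingale. By \eqref{eq:R}, its increments are at most $2r+2rw/(R-1)\le4r$ in absolute value. The total collected is at most $M$. By Chebyshev's inequality, it exceeds the initial average balance by more than $\epsilon rw$ with probability at most
\[
\frac{16r^2k}{(\epsilon rw)^2}\le\frac{16}{\epsilon^5k}.
\]

We apply this twice. First, give each class ticket the balance $(1+\epsilon)rw$, and give the blanks nothing. From the ticket of $P$ withdraw the number of vertices of $(P\cap C)\setminus U$ whose new level lies in $J_i$. Each vertex is counted at most $w$ times, so no account is overdrawn. The total collected is the number of vertices of $C$ sent with a level in $J_i$. The initial average is $(1-\kappa)(1+\epsilon)rw\le(1-\kappa+\epsilon)rw$.

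Second, give each blank the balance $rw$, and give the class tickets nothing. Withdraw $r$ from each blank whenever Case 2 applies and the new value of $\lambda$ lies in $J_i$. The total collected is at least the number of vertices of $Q$ sent with a level in $J_i$. The initial average is $\kappa rw$. This proves Claim 2.

\smallskip

We have $h\le2\epsilon^{-3/2}$ and $k\ge\epsilon^{-8}$. So the conclusions of Claim 1 and of Claim 2, for all $i$, hold together with probability at least $3/4-16\epsilon^6-64\epsilon^{3/2}>0$. Assume that they do.

Since $\kappa\ge2\epsilon$, compartment $i$ can overflow only if some vertex of $Q$ is sent with a level in $J_i$. This requires $(i-1)w<8\sqrt\epsilon\,k\le8w/\epsilon$. Each compartment overflows by at most $3\epsilon rw$ vertices. Hence the number of vertices directed to the buffer is at most
\[
(8/\epsilon+1)\cdot3\epsilon rw\le25rw.
\]
In particular, the Painter does not resign.

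\medskip
\noindent\emph{The second stage.}
Suppose that the game is not over when \eqref{eq:stage} fails. Every blank drawn has removed $r$ vertices from $Q$ or has left $Q$ empty. So $|Q|\le r\beta+\epsilon rq\le r(\beta+2w)$, and
\[
|C|+|Q|\le rR+3rw.
\]
The Painter puts the vertices of $C\cup Q$ into the $rR$ slots of the head and the empty slots of the buffer, of which there are at least $5rw$. Their positions are at most $r(R+30w)$, so they are safe by \eqref{eq:level}. Now all uncoloured vertices are in the queue, and he serves the queue until the game ends.

Every step without a draw colours $r$ vertices. So there are at most $k+n/r\le3k$ steps, with at most $3t$ excuses in each. The Painter uses at most $9tk$ excuses and wins.
\end{proof}

\section{Two lemmas and the main result}

\noindent In this section $G=G(n,p)$, $d=np\to\infty$ and $n$ is large. We use two published results. The first is due to {\L}uczak \cite{Luczak1} (see also \cite[Chapter 7]{JLR}).

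\begin{theorem}\label{thm:luczak}
There is a constant $A_0>0$ such that, if $np\to\infty$ and $p\le(\ln n)^{-7}$, then whp
\[
\chi(G(n,p))\le\frac{np}{2\ln(np)-A_0\ln\ln(np)}.
\]
\end{theorem}

The second is an inequality of Bollob\'as \cite[Theorem 5]{Bollobas}, in the form used in \cite{WZ}.

\begin{theorem}\label{thm:bollobas}
For $0<p<1$ and integers $2\le r\le m\le t$,
\[
\Pr\bigl(\alpha(G(t,p))<r\bigr)\le\Pr\bigl(\alpha(G(m,p))<r\bigr)^{t(t-1)/(m(m-1))}.
\]
\end{theorem}

Put $A=A_0+50$, $\ell=\ln d$ and $b=1/(1-p)$, and note that $\ln b\ge p$. Let
\[
t=\lceil n/\ell^6\rceil,\qquad r=\max\bigl\{1,\lfloor2\log_b(d/\ell^A)\rfloor\bigr\}.
\]
When a proof splits into cases according to $p$, we treat the corresponding values of $n$ separately.

The next lemma is a quantitative form of the estimate of Wang and Zeng \cite{WZ} on independent sets. In the sparse case we follow their argument.

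\begin{lemma}\label{lem:rich}
Whp $G$ is $(t,r)$-rich.
\end{lemma}

\begin{proof}
We may assume that $r\ge2$. There are at most $2^n$ sets of $t$ vertices, so it suffices to show that $\Pr(\alpha(G(t,p))<r)\le e^{-n}$.

\case{1}{$p>(\ln n)^{-7}$.}

Here $\ell=(1+o(1))\ln n$ and $r\le2\ell/p\le\ell^9$. Apply Janson's inequality \cite[Theorem 2.14]{JLR} to the independent $r$-sets. It gives $\Pr(\alpha(G(t,p))<r)\le e^{-1/(2S)}$, where
\[
S=\sum_{j=2}^r\binom rj\binom{t-r}{r-j}\binom tr^{-1}b^{\binom j2}
\le\sum_{j=2}^r\Bigl(\frac{r^2}{t}\Bigr)^j\bigl(b^{j/2}\bigr)^{j-1}.
\]
We have $r^2/t\le\ell^{24}/n$ and $b^{j/2}\le b^{r/2}\le n/\ell^A$. Therefore
\[
S\le\frac{\ell^{24}}{n}\sum_{j\ge2}\ell^{(24-A)(j-1)}=o(1/n),
\]
as required.

\case{2}{$p\le(\ln n)^{-7}$.}

Let $m=\lceil n/\ell^{16}\rceil$ and $F=G(m,p)$. Then $r\le m\le t$ and $\ell-16\ln\ell\le\ln(mp)\le\ell$. By Theorem \ref{thm:luczak}, whp $F$ is $k'$-colourable, where $k'=\lfloor mp/(2\ell-A\ln\ell)\rfloor$.

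Let $X$ be the largest order of a $k'$-colourable induced subgraph of $F$. Changing the edges at one vertex changes $X$ by at most $1$. So Azuma's inequality gives
\[
\Pr\bigl(|X-\mathbb EX|\ge m/(2\ell)\bigr)\le2e^{-m/(8\ell^2)}=o(1).
\]
As $X=m$ whp, it follows that $\mathbb EX>m-m/(2\ell)$. If $\alpha(F)<r$, then
\[
X\le k'r\le m\,\frac{2\ell-2A\ln\ell}{2\ell-A\ln\ell}\le m-\frac m\ell.
\]
Hence $\Pr(\alpha(F)<r)\le2e^{-m/(8\ell^2)}\le e^{-m/(9\ell^2)}$. By Theorem \ref{thm:bollobas},
\[
\Pr\bigl(\alpha(G(t,p))<r\bigr)\le\exp\Bigl(-\frac{t^2}{9m\ell^2}\Bigr)\le\exp\Bigl(-\frac{n\ell^2}{18}\Bigr)\le e^{-n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sparse}
If $x=x(n)$ satisfies $n/\ell^6\le x\le n$, then whp $D_G(x)\le25xp$.
\end{lemma}

\begin{proof}
Let $\Delta=\lceil10xp\rceil$, so that $\Delta\ge d/\ell^6$. The probability that some set of $j$ vertices, $1\le j\le x$, spans at least $\Delta j$ edges is at most
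\[
\sum_{1\le j\le x}\Bigl(\frac{en}{j}\Bigl(\frac{ejp}{2\Delta}\Bigr)^{\Delta}\Bigr)^j
\le\sum_{1\le j\le x}\Bigl(\frac{en}{j}\Bigl(\frac{j}{7x}\Bigr)^{\Delta}\Bigr)^j
\le\sum_{j\ge1}\bigl(e\ell^6\,7^{-\Delta}\bigr)^j=o(1).
\]
So whp $D_G(x)\le1+2\Delta\le25xp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the last inequality needs a proof. Let $k=\chi(G)$. By Lemma \ref{lem:rich}, we may assume that $G$ is $(t,r)$-rich.

\case{1}{$b\le\ell^{4A}$.}

Let $a=\lceil2\log_bd\rceil+1$. Then $ap\ge2\ell p/\ln b\to\infty$, because $\ln b\le2p$ for $p\le1/2$ and $\ln b\le4A\ln\ell$ in any case. The expected number of independent sets of size $a$ is at most
\[
\Bigl(\frac{en}{a}\,b^{-(a-1)/2}\Bigr)^a\le\Bigl(\frac{e}{ap}\Bigr)^a=o(1).
\]
So whp $\alpha(G)\le a-1\le(2\ell+\ln b)/\ln b$. Put $\epsilon=6A\ln\ell/\ell$. Then
\[
\frac{\alpha(G)}{r}\le\frac{2\ell+\ln b}{2\ell-2A\ln\ell-\ln b}\le1+\epsilon
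\qquad\text{and}\qquad
k\ge\frac{n}{\alpha(G)}\ge\frac{d}{3\ell}\ge\epsilon^{-8}.
\]
Apply Theorem \ref{thm:eps} to an optimal colouring of $G$, with $s=\lceil n/\ell^3\rceil$. By Lemma \ref{lem:sparse}, whp $D(3t)=O(d/\ell^6)$ and $D(2s)=O(d/\ell^3)$. Consequently
\[
\olch(G)-k\le32\epsilon^{3/2}k+O\bigl((k+d)/\ell^3\bigr)=O\bigl((\ln\ell/\ell)^{3/2}\bigr)\,k.
\]

\case{2}{$b>\ell^{4A}$.}

Here $d\ge n/2$ and $r+1\le\ell$. The definition of $r$ gives $b^{(r+1)/2}\ge d/\ell^A$, and so $b^{(r+2)/2}\ge d\ell^A$. Let $Z$ be the set of vertices that lie in an independent set of size $r+2$. Then
\[
\mathbb E|Z|\le n^{r+2}b^{-\binom{r+2}{2}}=n\bigl(nb^{-(r+2)/2}\bigr)^{r+1}\le2n/\ell^A.
\]
So whp $|Z|\le n/\ell^3$.

The graph $G-Z$ is $(t,r)$-rich and has independence number at most $r+1$. In particular, $k\ge(n-|Z|)/(r+1)\ge n/(2\ell)$. Also $\olch(G)\le\olch(G-Z)+|Z|$. Indeed, whenever a vertex of $Z$ is presented, the Painter can colour just one such vertex, and this happens in at most $|Z|$ steps. By Theorem \ref{thm:one},
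\[
\olch(G)-k\le|Z|+17\sqrt{rtn}=O(n/\ell^{5/2})=O(\ell^{-3/2})\,k.
\]

In both cases the implied constants are absolute, which completes the proof.
\end{proof}

\section{Off-line consequences}

\noindent Since $\ch(G)\le\olch(G)$, all our upper bounds hold for the choice number. Thus Theorem \ref{thm:main} contains the theorem of Wang and Zeng. Likewise, Theorem \ref{thm:one} with $r$ fixed and $t=o(n)$ gives their deterministic bound $\ch(G)\le k+o(n)$, which is proved in \cite{WZ} by means of Kahn's theorem on matchings in hypergraphs. The proof above needs no matching theorem and gives an explicit error term.

For constant $p$, the error in Theorem \ref{thm:main} corresponds to a change of $o(1)$ in the average size of a colour class. Heckel \cite{Heckel} determined this average, for an optimal colouring, to the same accuracy. For fixed $0<p\le1-e^{-2}$ and $b=1/(1-p)$, her theorem states that whp
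\begin{equation}\label{eq:heckel}
\chi(G(n,p))=\frac{n}{2\log_bn-2\log_b\log_bn-2\log_b2+o(1)}.
\end{equation}

\begin{corollary}\label{cor:dense}
For every fixed $p\in(0,1)$, whp the graph $G=G(n,p)$ satisfies
\[
\olch(G)-\chi(G)=O\Bigl(\frac{n(\ln\ln n)^{3/2}}{(\ln n)^{5/2}}\Bigr).
\]
If $p\le1-e^{-2}$, then \eqref{eq:heckel} holds whp with $\ch$ or $\olch$ in place of $\chi$. In particular, for almost every graph $G$ on $n$ vertices, both $\ch(G)$ and $\olch(G)$ are of the form
\[
\frac{n}{2\log_2n-2\log_2\log_2n-2+o(1)}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rich}, whp $\chi(G)\le n/r+t=O(n/\ln n)$. So the first statement follows from Theorem \ref{thm:main}. By the same theorem, $\ch(G)/\chi(G)$ and $\olch(G)/\chi(G)$ are $1+o(1/\ln n)$. Such a factor changes the denominator in \eqref{eq:heckel} by $o(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
{\sc N.~Alon}, {\em Restricted colorings of graphs}, in Surveys in Combinatorics 1993, London Math. Soc. Lecture Note Ser. 187, Cambridge Univ. Press, 1993, pp.~1--33.

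\bibitem{AKS}
{\sc N.~Alon, M.~Krivelevich, and B.~Sudakov}, {\em List coloring of random and pseudo-random graphs}, Combinatorica, 19 (1999), pp.~453--472.

\bibitem{Bollobas}
{\sc B.~Bollob\'as}, {\em Hereditary properties of graphs: asymptotic enumeration, global structure, and colouring}, Doc. Math., Extra Vol. ICM III (1998), pp.~333--342.

\bibitem{DGK}
{\sc L.~Duraj, G.~Gutowski, and J.~Kozik}, {\em Chip games and paintability}, Electron. J. Combin., 23 (2016), Paper 3.3.

\bibitem{ERT}
{\sc P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor}, {\em Choosability in graphs}, Congr. Numer., 26 (1980), pp.~125--157.

\bibitem{FMPP}
{\sc A.~Frieze, D.~Mitsche, X.~P\'erez-Gim\'enez, and P.~Pra{\l}at}, {\em On-line list colouring of random graphs}, Electron. J. Combin., 22 (2015), Paper 2.41.

\bibitem{Heckel}
{\sc A.~Heckel}, {\em The chromatic number of dense random graphs}, Random Structures Algorithms, 53 (2018), pp.~140--182.

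\bibitem{HWZ}
{\sc P.-Y. Huang, T.-L. Wong, and X.~Zhu}, {\em Application of polynomial method to on-line list colouring of graphs}, European J. Combin., 33 (2012), pp.~872--883.

\bibitem{JLR}
{\sc S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski}, {\em Random Graphs}, Wiley, New York, 2000.

\bibitem{KKLZ}
{\sc S.-J. Kim, Y.~S. Kwon, D.~D.-F. Liu, and X.~Zhu}, {\em On-line list colouring of complete multipartite graphs}, Electron. J. Combin., 19 (2012), Paper 41.

\bibitem{KMZ}
{\sc J.~Kozik, P.~Micek, and X.~Zhu}, {\em Towards on-line Ohba's conjecture}, arXiv:1111.5458 (2011).

\bibitem{KV}
{\sc M.~Krivelevich and V.~H. Vu}, {\em Choosability in random hypergraphs}, J. Combin. Theory Ser. B, 83 (2001), pp.~241--257.

\bibitem{Luczak1}
{\sc T.~{\L}uczak}, {\em The chromatic number of random graphs}, Combinatorica, 11 (1991), pp.~45--54.

\bibitem{Luczak2}
{\sc T.~{\L}uczak}, {\em A note on the sharp concentration of the chromatic number of random graphs}, Combinatorica, 11 (1991), pp.~295--297.

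\bibitem{NRW}
{\sc J.~A. Noel, B.~A. Reed, and H.~Wu}, {\em A proof of a conjecture of Ohba}, J. Graph Theory, 79 (2015), pp.~86--102.

\bibitem{Schauz}
{\sc U.~Schauz}, {\em Mr. Paint and Mrs. Correct}, Electron. J. Combin., 16 (2009), Research Paper 77.

\bibitem{Vizing}
{\sc V.~G. Vizing}, {\em Coloring the vertices of a graph in prescribed colors}, Diskret. Analiz, 29 (1976), pp.~3--10.

\bibitem{WZ}
{\sc L.~Wang and J.~Zeng}, {\em The choice number of random graphs}, arXiv:2610.35003 (2026).

\bibitem{Zhu}
{\sc X.~Zhu}, {\em On-line list colouring of graphs}, Electron. J. Combin., 16 (2009), Research Paper 127.

\end{thebibliography}
\end{document}
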